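\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{deflemma}[definition]{Definition-Lemma}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\grad}{grad}

\title{An elementary proof of duality for the Gau\ss-Manin systems\\ of linear free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sevenheck's duality theorem for the Gau\ss-Manin system of a
generic linear form on the Milnor fibres of a reductive linear free divisor, including its compatibility
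with the Brieskorn lattices and the grading. An explicit formula identifies the logarithmic Brieskorn
lattice with a polynomial ring in two variables. The duality then reduces to an integration by parts
over a compact group.
\end{abstract}

\section{Introduction}

This note is concerned with the self-duality of the Gau\ss-Manin system $G(*D)$ which de Gregorio, Mond
and Sevenheck \cite{dGMS} attached to a reductive linear free divisor $D$ and a generic linear form. For
the normal crossing divisor, this system is the quantum differential equation of projective space. In
general it gives rise to a family of Frobenius manifolds, and to understand how this family degenerates
one needs a flat pairing on $G(*D)$ which respects the Brieskorn lattices and the grading. These
properties were conjectured in \cite[conjecture 5.5]{dGMS} and established by Sevenheck in \cite{Sev13}.

The proof in loc.cit.\ starts from three earlier results: a normal form of the connection, obtained by an
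algorithm in \cite{dGMS}; the identification of its exponents with the shifted roots of the $b$-function,
obtained with direct images of $\mathcal D$-modules in \cite{Sev11}; and the symmetry of these roots, due
to Granger and Schulze \cite{GS10}. It then computes the holonomic dual from a free resolution, compares
it with the dual connection, and controls the lattice by strictly filtered resolutions over formal
microdifferential operators. Later work has placed the subject in the framework of tautological systems.
Narv\'aez Macarro and Sevenheck \cite{NS19} recover the differential equation in this way for strongly
Koszul divisors, and G\"orlach and Sevenheck \cite{GoS25} compute holonomic duals of tautological systems
with Chevalley--Eilenberg complexes.

The proof below uses neither $\mathcal D$-module theory nor any of the results just listed. Its main
point is the following. Let $H$ be an equation of the dual divisor and $f$ the linear form. Then
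\[
g(x)\longmapsto \bigl(H^{-s}\,g(-\theta\partial_y)\,H^s\bigr)\big|_{y=f}
\]
induces an isomorphism from the logarithmic Brieskorn lattice onto $\dC[\theta,\theta s]$
(theorem \ref{theo:Model}). Freeness of the lattice, the normal form of the connection and the relation to
the $b$-function can all be read off from it. The symmetry of the $b$-function follows from Stokes'
theorem (proposition \ref{prop:b}). The pairing is then given by an antidiagonal matrix
(theorem \ref{theo:Duality}). It is unique up to a constant, so it is the pairing of \cite{Sev13}. Apart
from calculus, we rely only on Saito's criterion and standard facts on reductive groups.

Several ingredients have well-known origins. Antidiagonal pairings occur for the mirrors of weighted
projective spaces in the work of Douai and Sabbah \cite{DS04} and of Douai and Mann, and our flatness
check is modelled on that case (see \cite[lemma 4.3.7]{DM13}). The above map combines the algebraic Mellin
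transformation (see \cite{LS91}) with the Fourier transformation of linear vector fields, which is a basic
tool for prehomogeneous vector spaces and is also used in \cite{GS10}. The passage to a maximal compact
subgroup is Weyl's unitary trick.

\section{Linear free divisors, $b$-functions and Brieskorn lattices}

We write elements $x$ of $V=\dC^n$ as columns and elements $y$ of $V^\vee$ as rows. An $n\times n$ matrix
$A$ defines vector fields $\xi_A=\sum_{i,j}A_{ij}x_j\partial_{x_i}$ on $V$ and
$\eta_A=\sum_{i,j}y_iA_{ij}\partial_{y_j}$ on $V^\vee$. The unit matrix $I$ gives the Euler field $E=\xi_I$.

A reduced hypersurface $D=h^{-1}(0)\subset V$ is a \emph{linear free divisor} if its module of logarithmic
vector fields has a basis $\xi_{A_1},\ldots,\xi_{A_n}$. By Saito's criterion \cite{Sai80}, $h$ is then a
non-zero constant multiple of $\det(A_1x,\ldots,A_nx)$. The $A_i$ form a basis of the Lie algebra
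$\fg\ni I$ of the identity component $G$ of $\{u\in\Gl(V)\mid uD=D\}$, see \cite[section 2]{GMNS}.

We assume throughout that $D$ is \emph{reductive}, meaning that $G$ is. Then $\fg$ is the complexified Lie
algebra of a maximal compact subgroup $K\subset G$, which is connected. We choose coordinates with
$K\subset U(n)$ and take the $A_i$ in the Lie algebra of $K$. The next two statements fix the setting of
\cite{dGMS}; we include the short verifications.

\begin{deflemma}\label{def:Dual}
Put $H(y):=\overline{h(\bar y^{\,t})}$ and $U:=\{y\in V^\vee\mid H(y)\neq0\}$.
\begin{enumerate}
\item For $u\in G$ we have $h(ux)=\det(u)h(x)$ and $H(yu)=\det(u)H(y)$. Hence $\xi_Ah=\tr(A)h$ and
$\eta_AH=\tr(A)H$ for $A\in\fg$.
\item A linear form $f\in V^\vee$ is called generic if its $G$-orbit is open, that is, if the linear forms
$\xi_A(f)=fAx$, $A\in\fg$, span $V^\vee$. This holds if and only if $f\in U$.
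\end{enumerate}
\end{deflemma}

\begin{proof}
Since $\bar A_i=-A_i^t$, the polynomial $H$ is a non-zero constant multiple of the determinant with rows
$yA_1,\ldots,yA_n$. This gives 2. Under $u\in G$, the determinants defining $h$ and $H$ are multiplied by
$\det(u)\det(\Ad u)^{\mp1}$, and $\det\circ\Ad=1$ on a connected reductive group.
\end{proof}

Fix $f\in U$, and regard $h$ as a map to $T=\Spec\dC[t]$. Let $\Omega^\bullet_{V/T}(\log D)$ be the complex
of global logarithmic forms modulo multiples of $dh/h$. We put
\[
\fg_0:=\{A\in\fg\mid\tr A=0\},\qquad \alpha:=\iota_E(dx_1\wedge\ldots\wedge dx_n/h),\qquad
L_A:=\theta\xi_A-\xi_A(f).
\]

\begin{deflemma}\label{def:GM}
The logarithmic Brieskorn lattice $G_0(\log D)$ is the cohomology in degree $n-1$ of
$(\Omega^\bullet_{V/T}(\log D)[\theta],\,\theta d-df\wedge)$. Writing $[g]$ for the class of $g\alpha$, we have
\[
G_0(\log D)=\dC[\theta,x]\Big/\sum_{A\in\fg_0}L_A\,\dC[\theta,x],\qquad t\cdot[g]=[hg].
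\]
Inverting $t$, $\theta$, or both gives the modules $G_0(*D)$, $G(\log D)$ and $G(*D)$, respectively. The
Gau\ss-Manin connection is defined by
\[
n\theta\,\nabla_{t\partial_t}[g]=[L_Ig],\qquad
\theta^2\nabla_{\partial_\theta}[g]=[\theta^2\partial_\theta g+fg].
\]
\end{deflemma}

\begin{proof}
The relative logarithmic forms are the exterior algebra on the dual of the free module
$\dC[x]\otimes\fg_0$ of vector fields annihilating $h$. The form $\alpha$ takes a non-zero constant value on
a basis of $\fg_0$. So it freely generates the forms of degree $n-1$, and the $\iota_{\xi_A}\alpha$ with
$A\in\fg_0$ generate those of degree $n-2$. As $\alpha$ is $G$-invariant, Cartan's formula gives
$(\theta d-df\wedge)(g\,\iota_{\xi_A}\alpha)=(L_Ag)\,\alpha$ in the relative complex.
\end{proof}

We abbreviate $\sigma:=\nabla_{t\partial_t}$. Since $\fg=\fg_0\oplus\dC I$, we have
\begin{equation}\label{eq:L}
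[L_Ag]=\tr(A)\,\theta\sigma[g]\qquad\text{for all }A\in\fg.
\end{equation}
The four modules are graded by $\deg x_i=\deg\theta=1$, so that $\deg t=n$. The operator
$\nabla_{\theta\partial_\theta+nt\partial_t}$ sends $[g]$ to $[(\theta\partial_\theta+E)g]$, so it multiplies
a homogeneous element by its degree.

For $g\in\dC[\theta,x]$, let $\widehat g$ be the differential operator on $V^\vee$ obtained by substituting
$-\theta\partial_{y_i}$ for $x_i$. Then
\begin{equation}\label{eq:Comm}
\eta_A\circ\widehat g=\widehat g\circ\eta_A-\widehat{\xi_Ag}.
\end{equation}
This is immediate for $g=x_i$, and follows in general from the Leibniz rule. Below, $s$ is an
indeterminate and the symbol $H^s$ is differentiated by the usual rule.

The next proposition is known. Existence and degree of $b$ go back to M.~Sato (see
\cite[propositions 2.22 and 2.23]{Kim03}), and its symmetry is the theorem of \cite{GS10}. The usual
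$b$-function is $b(s+1)$.

\begin{proposition}\label{prop:b}
There is a polynomial $b\in\dC[s]$ of degree $n$ with $h(\partial_y)H^s=b(s)H^{s-1}$. It satisfies
$b(-s)=(-1)^nb(s)$.
\end{proposition}

\begin{proof}
The expression $b:=H^{1-s}h(\partial_y)H^s$ is a polynomial in $s$ of degree at most $n$ with coefficients
in $\cO(U)$. By \eqref{eq:Comm} it is annihilated by the fields $\eta_A$, $A\in\fg$. These span the tangent
spaces of $U$, so the coefficients are constant. The coefficient of $s^n$ is $b_0=H\cdot h(H^{-1}\grad H)$.
At a unit vector $y$ maximizing $|H(y)|^2/|y|^{2n}$ we have $H^{-1}\partial_{y_i}H=n\bar y_i$, hence
$b_0=n^n|H(y)|^2\neq0$.

For the symmetry, put $dy=dy_1\wedge\ldots\wedge dy_n$ and integrate over the $n$-cycle
$\gamma:K\to U$, $u\mapsto fu$. By definition-lemma \ref{def:Dual}, $\gamma^*(dy/H)$ is a right-invariant
form of top degree on $K$ which is non-zero at the identity. Thus $\int_\gamma dy/H\neq0$. For
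$p\in\cO(U)$ the forms $(\partial_{y_i}p)\,dy$ are exact, so we may integrate by parts on $\gamma$. For every
$m\in\dZ$ this gives
\[
b(m)\int_\gamma\frac{dy}{H}=\int_\gamma H^{-m}\,\bigl(h(\partial_y)H^{m}\bigr)\,dy
=(-1)^n\int_\gamma \bigl(h(\partial_y)H^{-m}\bigr)\,H^{m}\,dy=(-1)^nb(-m)\int_\gamma\frac{dy}{H}.\qedhere
\]
\end{proof}

Write $b(s)=b_0\prod_{i=1}^n(s-a_i)$, with the roots in increasing order (lexicographically by real and
imaginary part, as we do not need to know that they are rational). The symmetry says that
\begin{equation}\label{eq:Sym}
a_i+a_{n+1-i}=0.
\end{equation}

\begin{theorem}\label{theo:Model}
\begin{enumerate}
\item The formula $\mu(g):=(H^{-s}\,\widehat g\,H^s)|_{y=f}$ induces a $\dC[\theta]$-linear isomorphism
$\mu:G_0(\log D)\to\dC[\theta,\theta s]$. It satisfies
\begin{equation}\label{eq:Mellin}
\mu(\sigma v)=s\cdot\mu(v),\qquad \mu(tv)=\frac{(-\theta)^n\,b(s)}{H(f)}\cdot\mu(v)\big|_{s\mapsto s-1},
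\end{equation}
where $\theta$ is inverted in the first formula.
\item Put $\omega_1:=[1]$ and $\omega_{i+1}:=n\theta(\sigma-a_i)\omega_i$ for $1\le i\le n$. Then
$\omega_1,\ldots,\omega_n$ is a $\dC[\theta,t]$-basis of $G_0(\log D)$, hence a basis of each of its three
localizations. For some $c\in\dC^*$ we have
\begin{equation}\label{eq:Basis}
\deg\omega_i=i-1,\qquad \sigma\omega_i=a_i\omega_i+\frac{\omega_{i+1}}{n\theta},\qquad
\omega_{n+1}=-c\,t\,\omega_1.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $A\in\fg$. The vector fields $\widehat{\xi_A(f)}=-\theta\sum_{i,j} f_iA_{ij}\partial_{y_j}$ and
$-\theta\eta_A$ agree at the point $y=f$. Applying both to $\widehat gH^s$ and using \eqref{eq:Comm}, we get
$\mu(\xi_A(f)g)=-\theta s\tr(A)\mu(g)+\theta\mu(\xi_Ag)$, that is,
\[
\mu(L_Ag)=\tr(A)\,\theta s\,\mu(g).
\]
Taking $A\in\fg_0$ shows that $\mu$ descends to a map $G_0(\log D)\to\dC[\theta,s]$. Taking $A=I$ gives the
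first formula in \eqref{eq:Mellin}. The second one follows from
$\widehat{hg}\,H^s=(-\theta)^nb(s)\,\widehat g\,H^{s-1}$.

Since $f$ is generic, every homogeneous polynomial of degree $d+1$ in $x$ is a sum of products $\xi_A(f)g$
with $g\in\dC[x]$ homogeneous of degree $d$. By \eqref{eq:L},
\[
[\xi_A(f)g]=\theta[\xi_Ag]-\tr(A)\,\theta\sigma[g],
\]
and $\xi_Ag$ again has degree $d$. By induction, every element of $G_0(\log D)$ has the form
$p(\theta,\theta\sigma)[1]$ for a polynomial $p$. Its image under $\mu$ is $p(\theta,\theta s)$. So $\mu$ is
injective with image $\dC[\theta,\theta s]$.

2. The first two formulas in \eqref{eq:Basis} hold by definition. The third holds because
$\mu(\omega_{n+1})$ and $\mu(t\omega_1)$ are both non-zero constant multiples of $\theta^nb(s)$. For $l\ge0$
and $1\le i\le n$, formula \eqref{eq:Mellin} shows that
\begin{equation}\label{eq:Degree}
\mu(t^l\omega_i)=\theta^mp_m(s)\qquad\text{with}\qquad \deg p_m=m:=ln+i-1.
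\end{equation}
Each $m\ge0$ occurs exactly once, so these elements form a $\dC[\theta]$-basis of $\dC[\theta,\theta s]$.
\end{proof}

\section{The duality theorem}

Put $R:=\dC[\theta,\theta^{-1},t,t^{-1}]$ and $\iota(\theta,t):=(-\theta,t)$. A \emph{pairing}
$S:G(*D)\otimes\iota^*G(*D)\to R$ is a biadditive map with $S(pv,w)=S(v,(\iota^*p)w)=p\,S(v,w)$ for $p\in R$.
It is \emph{flat}, or compatible with the connections, if
\begin{equation}\label{eq:Flat}
X\,S(v,w)=S(\nabla_Xv,w)+S(v,\nabla_Xw)
\end{equation}
for the two $\iota$-invariant fields $X=\theta\partial_\theta+nt\partial_t$ and $X=t\partial_t$, which form a
basis of the vector fields on $\Spec R$. By the Leibniz rule, it suffices to test \eqref{eq:Flat} on a basis
of $G(*D)$.

We now prove the main result. It contains theorems 6 and 7, lemma 8 and part 3 of theorem 9 of \cite{Sev13}.

\begin{theorem}\label{theo:Duality}
Let $D$ be a reductive linear free divisor and $f$ a generic linear form. Define a pairing on $G(*D)$ by
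\[
S(\omega_i,\omega_j):=\theta^{n-1}\delta_{i+j,n+1}\qquad(1\le i,j\le n).
\]
\begin{enumerate}
\item $S$ is non-degenerate, flat and $(-1)^{n-1}$-symmetric, i.e., $S(w,v)=(-1)^{n-1}\iota^*S(v,w)$.
\item We have
\[
S(G_0(*D),G_0(*D))\subset\theta^{n-1}\dC[\theta,t,t^{-1}],\qquad
S(G_0(\log D),G_0(\log D))\subset\theta^{n-1}\dC[\theta,t].
\]
On both lattices $\theta^{1-n}S$ is perfect, and it induces a non-degenerate symmetric pairing on their
quotients by $\theta$.
\item If $v$ and $w$ are homogeneous, then $S(v,w)$ is homogeneous of degree $\deg v+\deg w$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\omega_i$ have degree $i-1$ and form a basis of both lattices, and the matrix $(\delta_{i+j,n+1})$ is
constant, symmetric and invertible. This gives everything except flatness. For
$X=\theta\partial_\theta+nt\partial_t$, equation \eqref{eq:Flat} is statement 3. For $X=t\partial_t$ and
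$(v,w)=(\omega_i,\omega_j)$, its left hand side is zero. By \eqref{eq:Basis}, its right hand side is
\[
(a_i+a_j)\,S(\omega_i,\omega_j)+\frac1{n\theta}\bigl(S(\omega_{i+1},\omega_j)-S(\omega_i,\omega_{j+1})\bigr).
\]
The first summand vanishes by \eqref{eq:Sym}. The two terms in the bracket are equal: both are
$\theta^{n-1}$ if $i+j=n$, both are $-ct\theta^{n-1}$ if $i=j=n$, and both are zero otherwise.
\end{proof}

This completes the proof of the duality theorem. The rest of the note compares $S$ and the $\omega_i$ with
the pairing and the bases used in \cite{Sev13}.

The second formula in \eqref{eq:Mellin} defines an invertible action of $t$ on the field $\dC(\theta,s)$. So
$\mu$ extends to an $R$-linear injection $G(*D)\to\dC(\theta,s)$. It still turns $\sigma$ into $s$, because
$\sigma t^{-1}=t^{-1}(\sigma-1)$ and $st^{-1}=t^{-1}(s-1)$. Formula \eqref{eq:Degree} now holds for all
$l\in\dZ$, with $p_m$ a rational function, whose degree is that of its numerator minus that of its
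denominator. In particular, elements of degree zero are mapped to $\dC(s)$.

\begin{proposition}\label{prop:Unique}
Every flat pairing on $G(*D)$ is a constant multiple of $S$. In particular, $S$ agrees with the pairing of
\cite[theorem 6]{Sev13} up to a non-zero constant.
\end{proposition}

\begin{proof}
A flat pairing has the form $S(\phi\,\cdot,\cdot)$ for an $R$-linear endomorphism $\phi$ commuting with
$\nabla$. Via $\mu$, this is a $\dC[\theta,s]$-linear endomorphism of a submodule of $\dC(\theta,s)$
containing $1$. Hence it is multiplication by $r:=\mu(\phi\omega_1)$. As $\phi$ commutes with
$\nabla_{\theta\partial_\theta+nt\partial_t}$, it preserves degrees, so $r\in\dC(s)$. As $\phi$ commutes with
$t$, we have $r(s)=r(s-1)$. Therefore $r$ is constant.
\end{proof}

\section{Birkhoff solutions and Frobenius structures}

The Frobenius manifolds of \cite{dGMS} are built from two solutions $\underline\omega^{(2)}$ and
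$\underline\omega^{(3)}$ of Birkhoff problems, constructed in \cite[corollary 4.12]{dGMS} and denoted by
$\underline\omega$ and $\widetilde{\underline\omega}$ in \cite{Sev13}. We determine $S$ on these bases, using
only the shape of their connection matrices.

Call a $\dC[\theta,t,t^{-1}]$-basis $e_1,\ldots,e_n$ of $G_0(*D)$ \emph{normal} if there are $k\in\dZ$ and
real numbers $a'_1\le\ldots\le a'_n$ such that
\[
\deg e_i=kn+i-1,\qquad \sigma e_i=a'_ie_i+\frac{e_{i+1}}{n\theta},\qquad e_{n+1}\in\dC^*\cdot te_1.
\]
In terms of the spectral numbers $\nu_i=\deg e_i-na'_i$, the inequalities read $\nu_{i+1}-\nu_i\le1$. Both of
the above bases are normal. The basis $\underline\omega^{(2)}$ lies in $G_0(\log D)$ and has $k=0$. The basis
$\underline\omega^{(3)}$ satisfies $\nu_1-\nu_n\le1$, that is, $a'_n\le a'_1+1$. So the next theorem gives the
remaining assertions on $S$ in \cite[theorem 9]{Sev13}.

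\begin{theorem}\label{theo:Birkhoff}
Let $e_1,\ldots,e_n$ be a normal basis.
\begin{enumerate}
\item If $k=0$ and $e_1\in G_0(\log D)$, then there is $\lambda\in\dC^*$ with $e_i=\lambda\omega_i$ for all
$i$. Hence $S(e_i,e_j)=\lambda^2\theta^{n-1}\delta_{i+j,n+1}$.
\item If $a'_n\le a'_1+1$, then $S(e_i,e_j)=\lambda\,\theta^{n-1}t^{2k}\delta_{i+j,n+1}$ for some
$\lambda\in\dC^*$.
\item Put $B:=T$ in the first case and $B:=T\setminus\{0\}$ in the second. Then $S$ extends to a perfect
pairing on $\bigoplus_i\cO_{\dP^1\times B}\,e_i$ with values in $\theta^{n-1}\cO_{\dP^1\times B}$. In the
first case it restricts to a perfect pairing over $\dP^1\times\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $e_i$ by $t^{-k}e_i$ and $a'_i$ by $a'_i-k$, we may assume $k=0$. Then $e_1$ is a $\dC$-linear
combination of the elements $\theta^{-m}t^l\omega_i$ with $m=ln+i-1\le0$. The coefficient of $\omega_1$ is
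non-zero because $e_1\notin\theta G_0(*D)$. By \eqref{eq:Degree}, the rational function $r:=\mu(e_1)$ is
therefore finite and non-zero at $s=\infty$. Applying $\mu$ to $e_{n+1}\in\dC^*\cdot te_1$ gives
\begin{equation}\label{eq:Quotient}
\prod_{i=1}^n\frac{s-a'_i}{s-a_i}=\frac{r(s-1)}{r(s)}.
\end{equation}
No constant factor appears, since both sides tend to $1$ at infinity.

1. The degree zero part of $G_0(\log D)$ is $\dC\omega_1$. So $e_1=\lambda\omega_1$ and $r$ is constant. Then
$a'_i=a_i$ by \eqref{eq:Quotient}, and $e_i=\lambda\omega_i$ follows by recursion.

2. The right hand side of \eqref{eq:Quotient} is $1+O(s^{-2})$ at infinity, so $\sum a'_i=\sum a_i=0$. It also
has as many zeros as poles in each coset of $\dZ$. Hence the $a'_i$ and the $a_i$ define the same multiset in
$\dC/\dZ$, which by \eqref{eq:Sym} is invariant under change of sign.

Extend the $a'_i$ to all $i\in\dZ$ by $a'_{i+n}=a'_i+1$. By hypothesis this sequence is non-decreasing. By
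the invariance just shown, the non-decreasing sequence $(-a'_{n+1-i})_{i\in\dZ}$ takes the same values with
the same multiplicities. So there is $q\in\dZ$ with $-a'_{n+1-i}=a'_{i+q}$ for all $i$. Summing over
$i=1,\ldots,n$ gives $0=q$. Thus the $e_i$ and $a'_i$ satisfy \eqref{eq:Sym} and \eqref{eq:Basis}. The proof
of theorem \ref{theo:Duality} now shows that $(e_i,e_j)\mapsto\theta^{n-1}\delta_{i+j,n+1}$ is a flat
pairing, and it is proportional to $S$ by proposition \ref{prop:Unique}.

3. In both cases the matrix of $\theta^{1-n}S$ is independent of $\theta$ and invertible on $B$.
\end{proof}

In the terminology of \cite{dGMS}, the $V^+$-solutions $\underline\omega^{(2)}$ and $\underline\omega^{(3)}$
are therefore $(V^+,S)$-solutions, with no hypothesis on the multiplicities of the spectral numbers.
Theorems \ref{theo:Duality} and \ref{theo:Birkhoff} thus provide all the properties of $S$ from which
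\cite[theorems 10--12]{Sev13} deduces, by the constructions of \cite[section 5]{dGMS}, the Frobenius
structures for $t\neq0$, the limit structure at $t=0$ and the weak logarithmic Frobenius structure.

\end{document}
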